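\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\cP{\mathcal{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\tO{\widetilde{O}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\title{A sharp second-order threshold for bootstrap percolation in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bootstrap percolation on the two-dimensional Gilbert graph with large mean degree $N$. Vertices are initially infected independently with probability $p$, and a vertex with at least $T$ infected neighbours becomes infected. Falgas-Ravry and Sarkar showed that, to first order, large local outbreaks start to spread globally at $T=(1+p)N/2$, and asked what happens at this critical value. We prove that the transition takes place at
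\[
T=\frac{1+p}{2}N-(\kappa+o(1))N^{1/3},
\]
where $\kappa=\kappa(p)>0$. The shift is much smaller than the standard deviation of a vertex degree, and is caused by collective pinning of the boundary of the outbreak. We also find the asymptotic radius of the smallest infected disc that spreads.

Our theorem covers thresholds that depend linearly on the degree. It follows that majority bootstrap percolation on the Gilbert graph in the plane has critical probability $(c_1+o(1))N^{-2/3}$, and that the $k$-core acquires an infinite component at mean degree $2k-(c_2+o(1))k^{1/3}$, for constants $c_1,c_2>0$.
\end{abstract}

\section{Introduction}

\subsection{Background}
In bootstrap percolation, a set $A_0$ of vertices of a graph is infected at time zero, and any vertex with sufficiently many infected neighbours then becomes infected for ever. One wishes to understand the set $A_\infty$ of eventually infected vertices. The process goes back to Chalupa, Leath and Reich~\cite{CLR}. Its sharp threshold on grids was found by Holroyd~\cite{Hol} in two dimensions and by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM} in general, and Hartarsky and Morris~\cite{HM} determined the order of the second term in two dimensions. Very precise results are also available for Erd\H{o}s--R\'enyi graphs~\cite{JLTV}, for the majority rule on the hypercube~\cite{BBM}, and for the closely related $k$-core of a random graph~\cite{PSW}.

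Less is known for the random geometric graph of Gilbert~\cite{Gil}, in which the points of a Poisson process are joined when they lie within distance $r$. Bradonji\'c and Saniee~\cite{BS} began the study of bootstrap percolation on this graph. They worked on a torus of area $n$, with mean degree $a\log n$, infection threshold $\theta a\log n$ and initial infection probability $p$, for constants $a$, $\theta$ and $p$. Falgas-Ravry and Sarkar~\cite{FRS} identified the line $\theta=(1+p)/2$ as the boundary between two phases. Below it, infecting a disc of radius $Cr$, for a large constant $C$, leads with high probability (w.h.p.) to the infection of all but $o(n)$ vertices. Above it, such a disc leads to only $o(n)$ new infections.

Falgas-Ravry and Sarkar asked what happens when $\theta=(1+p)/2\pm o(1)$, and in particular whether the newly infected and the uninfected vertices might then both number $\Omega(n)$. They also asked, for the Gilbert graph in the whole plane with large constant mean degree, which $p$ produce an infinite component of eventually infected vertices. As far as we know, their first-order result is the most precise published information on the location of the transition.

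The value $(1+p)/2$ has a simple explanation. If the mean degree is $N$, a vertex on the edge of an infected half-plane has $(1+p)N/2$ infected neighbours on average. This number fluctuates by about $\sqrt N$, so closer to the critical value one cannot treat the vertices one at a time. We shall see that the edge of the outbreak then behaves like an elastic line pushed through a weak random force field. A heuristic of Larkin and Ovchinnikov~\cite{LO} (see also~\cite{BA}) predicts that such a line stays pinned up to a force proportional to the $4/3$ power of the strength of the disorder. Pinning and depinning have been studied rigorously for the quenched Edwards--Wilkinson equation and related lattice models~\cite{BT,CDL,DDS,DJS}, and for forced mean curvature flow~\cite{FI}. In these models the interface and its elasticity are part of the definition. In our setting both have to be extracted from the random graph.

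\subsection{The model}
Let $\cP$ be a Poisson process of intensity $1$, either in $\R^2$ or on the square torus of area $n$. Join two points if their distance is less than $r$, and let $N=\pi r^2$ be the mean degree. Place each vertex in $A_0$ independently with probability $p$. Given $\alpha\in[0,1]$ and $T\in\R$, a vertex $z$ becomes infected once it has at least
\[
T+\alpha\deg(z)
\]
infected neighbours. Three cases are of special interest.
\begin{itemize}
\item For $\alpha=0$ we have ordinary bootstrap percolation. The Bradonji\'c--Saniee model is the case $N=a\log n$, $T=\theta N$.
\item For $\alpha=1/2$ and $T=0$ we have majority bootstrap percolation.
\item For $\alpha=1$, $T=1-k$ and $p=0$, a vertex becomes infected once it has fewer than $k$ uninfected neighbours. Thus $\cP\setminus A_\infty$ is the $k$-core.
\end{itemize}
We measure the distance from the first-order threshold by the \emph{surplus}
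\[
\Delta:=\Bigl(\frac{1+p}{2}-\alpha\Bigr)N-T.
\]
Throughout the paper $\alpha$ is fixed and $N\to\infty$. Both $T$ and $p$ may depend on $N$, and we assume that $p\to\bar p\in[0,1)$. A set of vertices \emph{percolates} if the subgraph it induces has an infinite component.

\subsection{Contributions of this paper}
Our main result locates the transition to within $o(N^{1/3})$.

\begin{theorem}\label{thm:plane}
There is a constant $\kappa=\kappa(\bar p,\alpha)\in(0,\infty)$ such that the following hold in the plane, for every fixed $\varepsilon>0$ and all large $N$.
\begin{enumerate}[(i)]
\item If $\Delta\le(\kappa-\varepsilon)N^{1/3}$, then almost surely $\cP\setminus A_\infty$ percolates and $A_\infty\setminus A_0$ does not. This remains true if any finite set of vertices is added to $A_0$.
\item If $\Delta\ge(\kappa+\varepsilon)N^{1/3}$, and either $p>0$ or $\alpha=1$, then almost surely $A_\infty\setminus A_0$ percolates and $\cP\setminus A_\infty$ does not.
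\end{enumerate}
\end{theorem}

The constant $\kappa$ is given by a limit formula (Definition~\ref{def:kappa}). The extra hypothesis in (ii) serves only to guarantee that a large outbreak starts somewhere. On the torus we obtain the same threshold, together with the size of the disc needed to set off a global infection.

\begin{theorem}\label{thm:torus}
Consider the torus of area $n$, with $N\to\infty$ and $N=o(n^{3/7})$. Fix $\varepsilon>0$, $\rho>0$ and $t>\kappa$, and set
\[
\rho_c:=\frac{1-\bar p}{3\pi(t-\kappa)}.
\]
\begin{enumerate}[(i)]
\item If $\Delta\le(\kappa-\varepsilon)N^{1/3}$, then there is a constant $C$ such that w.h.p., whichever set $Z$ is added to $A_0$, all but $o(n)$ of the newly infected vertices lie within distance $CN^{2/3}r$ of $Z$.
\item If $\Delta\ge tN^{1/3}$ and $\rho>\rho_c$, then infecting a prescribed disc of radius $\rho N^{2/3}r$ leads w.h.p.\ to the infection of all but $o(n)$ vertices.
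\item Suppose that $\Delta\le tN^{1/3}$, $\rho<\rho_c$ and $N\ge C_0\log n$, where $C_0=C_0(\bar p)$ is a suitable constant. If a prescribed disc of radius $\rho N^{2/3}r$ is infected, then w.h.p.\ there are no new infections outside the concentric disc of radius $(\rho+\varepsilon)N^{2/3}r$.
\end{enumerate}
\end{theorem}

In the Bradonji\'c--Saniee model, large outbreaks therefore start to spread at
\[
\theta=\frac{1+p}{2}-\frac{\kappa+o(1)}{(a\log n)^{2/3}}.
\]
In particular the line $\theta=(1+p)/2$ belongs to the phase in which outbreaks stay local. On that line an adversarially infected disc of radius $Cr$ causes only $o(n)$ new infections, so the intermediate behaviour contemplated in~\cite{FRS} does not occur there.

We can also answer the question from~\cite{FRS} about the plane, asymptotically in $N$, for all $T$ outside a window of width $o(N^{1/3})$. Let $N_c$ be the critical mean degree for percolation of the Gilbert graph.

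\begin{corollary}\label{cor:constant}
Let $\alpha=0$ and $\kappa=\kappa(0,0)$. Let $p_c(N,T)$ be the infimum of those $p$ for which $A_\infty$ almost surely percolates in the plane. Fix $\varepsilon>0$. If $T\le N/2-(\kappa+\varepsilon)N^{1/3}$, then $p_c(N,T)=0$ for large $N$. If $T\ge N/2-(\kappa-\varepsilon)N^{1/3}$, then $p_c(N,T)=(N_c+o(1))/N$.
\end{corollary}

The other two special cases of the model give the following.

\begin{corollary}\label{cor:majority}
Consider the Gilbert graph in the plane.
\begin{enumerate}[(i)]
\item In majority bootstrap percolation, the critical value of $p$ above which the uninfected vertices do not percolate is $\bigl(2\kappa(0,\tfrac12)+o(1)\bigr)N^{-2/3}$.
\item As $k\to\infty$, the critical mean degree above which the $k$-core percolates is $2k-\bigl(2^{4/3}\kappa(0,1)+o(1)\bigr)k^{1/3}$.
\end{enumerate}
\end{corollary}

The proof has two main parts. The first concerns a second-order ordinary differential equation driven by the Poisson process. We show that it has a sharp critical force, and that this force converges to a positive limit as $N\to\infty$. The second part turns every sufficiently flat solution of the equation into a rough curve along which the fluctuations of order $\sqrt N$ cancel. If the region below this curve is infected, then all the vertices just above it exceed or miss their thresholds by the same amount, up to an error of $N^{7/24+o(1)}$.

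\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects notation and standard tools, and explains the exponent $1/3$. Section~\ref{sec:ode} analyses the differential equation, and Section~\ref{sec:correct} relates its solutions to the graph. The results above are proved in Section~\ref{sec:main}. Section~\ref{sec:remarks} contains some remarks and open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on we rescale so that $r=1$, and write
\[
\lambda=N/\pi,\qquad L=\lambda^{1/3},\qquad q=1-p.
\]
The sets $\cP_0=A_0$ and $\cP_1=\cP\setminus A_0$ are independent Poisson processes with intensities $p_0\lambda$ and $p_1\lambda$, where $p_0=p$ and $p_1=q$. We call the vertices of $\cP_1$ \emph{susceptible}. Writing $|\cdot|$ for cardinality or Lebesgue measure as appropriate, we define signed measures
\[
\mu_i(D)=\lambda^{-1}|\cP_i\cap D|-p_i|D|\qquad(i=0,1).
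\]
Let $B(z)$ be the open unit disc about $z$, and $B_R$ the disc of radius $R$ about the origin. A region is \emph{infected} if all its vertices are. For a function $g$, let $S_g=\{(x,y):y<g(x)\}$. We write $\osc_I f=\sup_If-\inf_If$ and $\|U\|=\sup|U|+\sup|U'|$. For a signed measure $\sigma$ on $\R$, let $\|\sigma\|_I$ be the supremum of $|\sigma(I')|$ over intervals $I'\subseteq I$.

The letter $C$ denotes constants that do not depend on $N$, and $\tO(f)$ means $O(f\log^CN)$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-K})$ for every $K$. Our bounds of this kind are uniform in their parameters, so we may intersect polynomially many such events.

\subsection{Probabilistic tools}
We use Bernstein's inequality for Poisson integrals. The version below follows by applying Doob's maximal inequality to the usual exponential martingale.

\begin{lemma}\label{lem:bernstein}
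Let $f:\R^2\to\R$ be bounded and measurable with bounded support, and let $t\ge1$. With probability at least $1-e^{-t}$, every interval $I$ satisfies
\[
\Bigl|\int_{I\times\R}f\,d\mu_i\Bigr|\le C\bigl(\|f\|_2\sqrt{t/\lambda}+\|f\|_\infty\,t/\lambda\bigr).
\]
\end{lemma}

A \emph{shear} is a map $(x,y)\mapsto(x,y+g(x))$. Shears preserve area, so a deterministic shear preserves the law of $(\cP_0,\cP_1)$.

The next lemma combines the domination theorem of Liggett, Schonmann and Stacey~\cite{LSS} with the Peierls argument (see~\cite{Gri}).

\begin{lemma}\label{lem:peierls}
Let each site of $\Z^2$, or of a square discrete torus, be bad with probability at most $\delta$ and good otherwise. Suppose that the states of any two sets of sites at distance more than $100$ are independent.
\begin{enumerate}[(i)]
\item In $\Z^2$, if $\delta$ is small enough, then almost surely there is a unique infinite good cluster, it contains a circuit around every finite set, and all bad clusters are finite even when diagonal adjacencies are allowed. The origin lies in the infinite good cluster with positive probability.
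\item On the torus, two given sites are joined by a good path with probability tending to $1$ as $\delta\to0$, uniformly in the sites and the size of the torus.
\end{enumerate}
\end{lemma}

\subsection{The force on a vertex}
For $z\in\R^2$ and a measurable set $S$, define
\begin{align}
\xi(z,S)&=(1-\alpha)\mu_0(B(z))+\mu_1(B(z)\cap S)-\alpha\mu_1(B(z)),\notag\\
F(z,S)&=\Delta/\lambda+q\bigl(|B(z)\cap S|-\pi/2\bigr)+\xi(z,S).\label{eq:force}
\end{align}
Expanding the definitions gives
\[
\lambda F(z,S)=|\cP_0\cap B(z)|+|\cP_1\cap B(z)\cap S|-\alpha|\cP\cap B(z)|-T.
\]
So $F$ is increasing in $S$. Since a vertex $z$ has degree $|\cP\cap B(z)|-1$, we also obtain the following.

\begin{lemma}\label{lem:force}
Let $z\notin S$ be a susceptible vertex. If $F(z,S)\ge0$ and $B(z)\cap S$ is infected, then $z$ becomes infected. If $F(z,S)<-1/\lambda$, then $z$ cannot become infected while all its infected susceptible neighbours lie in $S$.
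\end{lemma}

Here is the Larkin--Ovchinnikov heuristic in our setting; it plays no part in the proofs. On the boundary of $S$, the middle term of~\eqref{eq:force} is about $-q/3$ times the curvature. Moving a stretch of boundary of length $\ell$ by a unit distance changes this term by about $\ell^{-2}$, and refreshes the noise $\xi$, whose average along the stretch is about $(\lambda\ell)^{-1/2}$. The two effects balance when $\ell=L$. One therefore expects the transition when $\Delta/\lambda$ has order $L^{-2}$, that is, when $\Delta$ has order $N^{1/3}$.

\section{The interface equation}\label{sec:ode}

\subsection{Solutions and their regularity}
Let $\chi(y)$ equal $1$ for $y\le-\lambda^{-2}$, equal $0$ for $y\ge0$, and be linear in between. Set
\[
k_0(y)=2(1-\alpha)\sqrt{(1-y^2)_+},\qquad k_1(y)=2(\chi(y)-\alpha)\sqrt{(1-y^2)_+}.
\]
These functions are continuous and have total variation $O(1)$. Up to the smoothing in $\chi$, the number $k_i(y)$ is the total contribution to $\lambda F$, along a horizontal boundary, of a vertex of $\cP_i$ at height $y$ above it. For a continuous function $u$, define a signed measure on its domain by
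\[
\zeta_u(I)=\sum_{i=0,1}\int_{I\times\R}k_i(y-u(x))\,\mu_i(dx\,dy).
\]
We shall study the equation
\begin{equation}\label{eq:unscaled}
\frac q3u''+\zeta_u+\frac{qH}{3L^2}=0,
\end{equation}
in which the constant $H$ corresponds to the surplus $\Delta=qHL/3$.

In this section we use the coordinates $(X,y)=(x/L,y)$. In these coordinates $\cP_i$ has intensity $p_i\nu^2$, where $\nu=L^2$. Write $u(x)=U(x/L)$ and $W_U(I)=(3L/q)\,\zeta_u(LI)$. Thus $W_U$ consists of an atom of mass $3k_i(y-U(X))/(q\nu)$ at $X$ for each vertex $(X,y)$ of $\cP_i$, minus a multiple of Lebesgue measure that does not depend on $U$.

\begin{definition}
Let $U$ be a Lipschitz function on $[a,b]$ whose derivative has bounded variation. It is an \emph{$H$-solution} if $U''+W_U+H=0$ as measures on $(a,b)$, and an \emph{$H$-supersolution} if $U''+W_U+H\le0$.
\end{definition}

We take $U'$ to be the right derivative, except at $b$. Almost surely no vertex has a rational $X$-coordinate, so there are no atoms at rational points. Shearing both the vertices and the curve by $cX^2/2$ plus an affine function turns $H$-solutions into $(H-c)$-solutions, and likewise for supersolutions.

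A bounded region contains finitely many vertices. Within it a solution follows a parabola between atoms, and at each atom its slope changes by a continuous function of its height. So, as long as it stays bounded, a solution is uniquely determined by its initial height and slope, and depends continuously on them in the norm $\|\cdot\|$.

Let $J$ satisfy $2^{-J}\le\nu^{-6/7}<2^{1-J}$. For a dyadic interval $I$ of length $2^{-j}$, let $\mathcal A(I)$ be the set of affine functions whose values at both ends of $I$ lie in $4^{-j}\Z$. Given $U$, let $l_I\in\mathcal A(I)$ be obtained by rounding down the values of $U$ at the ends of $I$.

\begin{lemma}[Regularity]\label{lem:reg}
Fix $H$. For all large $N$ and all $t\ge1$, the following holds with probability at least $1-e^{-t}$. Let $U$ be any $H$-solution on any $[a,b]\subseteq[0,1]$, and put $\Lambda=t+\log(2+\|U\|)$. Then
\begin{enumerate}[(i)]
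\item $\osc_IU'\le C\Lambda\max(|I|,2^{-J})^{1/3}$ for every interval $I\subseteq[a,b]$;
\item $\|W_U-W_{l_I}\|_I\le C\Lambda|I|^{8/7}$ for every dyadic $I\subseteq[a,b]$ with $|I|\ge2^{-J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_d(y)=\max_i\sup_{|d'|\le d}|k_i(y+d')-k_i(y)|$. Then $\omega_d\le C$ and $\int\omega_d\le Cd$. For $\tau\in\{t,t+1,\dots\}$ and $j\le J$, consider all dyadic $I\subseteq[0,1]$ of length $2^{-j}$ and all $l,l'\in\mathcal A(I)$ bounded by $e^\tau$ on $I$. There are at most $e^{C(\tau+j)}$ choices. By Lemma~\ref{lem:bernstein} and a union bound, with probability at least $1-e^{-t}$ all of them satisfy
\begin{align}
\|W_l\|_I&\le C\Bigl(\sqrt{(\tau+j)|I|}+(\tau+j)/\nu\Bigr),\label{eq:r1}\\
\|W_l-W_{l'}\|_I&\le C\Bigl(\sqrt{(\tau+j)|I|\sup\nolimits_I|l-l'|}+(\tau+j)/\nu\Bigr),\label{eq:r2}
\end{align}
and, when $j=J$ and $d\in[4^{-J},4e^\tau]$ is a power of $2$,
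\begin{equation}\label{eq:r3}
\nu^{-1}\sum_{(X,y)\in\cP,\ X\in I}\omega_d(y-l(X))\le C\bigl(\nu|I|d+(\tau+J)/\nu\bigr).
\end{equation}

Given $U$, extend it affinely to $[0,1]$ without creating corners. Take the least $\tau$ with $e^\tau\ge\|U\|+1$, so that $\tau\le\Lambda+1$. Let $\Theta\ge1$ be minimal such that $\osc_IU'\le\Theta|I|^{1/3}$ for all dyadic $I$ with $|I|\ge2^{-J}$. On such an interval $|U-l_I|\le2\Theta|I|^{4/3}$.

Let $I'$ have length $2^{-j'}\ge 2^{-J}$ and parent $I''$. Then $l_{I''}\in\mathcal A(I')$ and $1/\nu\le C|I'|^{7/6}$, so~\eqref{eq:r2} gives
\[
\|W_{l_{I'}}-W_{l_{I''}}\|_{I'}\le C(j'+1)(\tau+\sqrt{\tau\Theta})|I'|^{7/6}.
\]
If $j'=J$, then $\nu\le|I'|^{-7/6}$, and~\eqref{eq:r3} gives $\|W_U-W_{l_{I'}}\|_{I'}\le C(\Theta+\tau+J)|I'|^{7/6}$. Summing these bounds over the descendants $I'$ of a dyadic interval $I$, and using $7/6-8/7=1/42$, we obtain
\begin{equation}\label{eq:r4}
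\|W_U-W_{l_I}\|_I\le C\bigl(\tau+\sqrt{\tau\Theta}+2^{-J/42}\Theta\bigr)|I|^{8/7}.
\end{equation}
The equation gives $\osc_IU'\le|H||I|+\|W_U\|_I$. By~\eqref{eq:r1} and~\eqref{eq:r4}, it follows that $\Theta\le C(\tau+\sqrt{\tau\Theta}+2^{-J/42}\Theta)$. For large $N$ this forces $\Theta\le C\tau$. Part (ii) now follows from~\eqref{eq:r4}, and part (i) by covering $I$ with two dyadic intervals.
\end{proof}

Suppose that $U$ is an $H$-solution on an interval of length at most $m$, where $m\ge1$, and that the event of Lemma~\ref{lem:reg} holds on each unit interval involved. Suppose that $|U|\le R$ at some point, and that some tangent or chord of $U$ has slope at most $R$ in absolute value. Then $\|U\|\le(m+2)(R+Cm\Lambda)$, and so
\begin{equation}\label{eq:apriori}
\Lambda\le C\bigl(t+\log(2+m+R)\bigr).
\end{equation}
Almost surely these events hold for some $t$. Hence solutions do not blow up. Moreover, on a bounded interval the solution with a given initial height and initial slope $s$ has slope $s+O(\log|s|)$ as $|s|\to\infty$. By the intermediate value theorem, there is a solution with any prescribed values at the two ends.

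\begin{lemma}[Comparison]\label{lem:compare}
Almost surely, for every $H$-supersolution $U$ on $[a,b]$ there is an $H$-solution $V\le U$ with $V(a)=U(a)$ and $V(b)=U(b)$.
\end{lemma}

\begin{proof}
Let $V_s$ be the solution with $V_s(a)=U(a)$ and $V_s'(a)=s$. The set of $s$ with $V_s\le U$ is non-empty, closed and bounded above. Let $s$ be its maximum, and put $D=U-V_s\ge0$. Suppose that $D(b)>0$. We have $D''\le W_{V_s}-W_U$, and the right-hand side is a finite sum of atoms, none located at a zero of $D$. So $D$ is concave near each of its zeros. It follows that the zero set of $D$ in $(a,b)$ is open as well as closed, hence empty, and then that $D'(a)>0$. But now $V_{s'}\le U$ for $s'$ slightly larger than $s$, a contradiction.
\end{proof}

A single solution is easy to describe. Let $V$ be the $0$-solution with given deterministic data at $0$. Since $V(X)$ is determined by the vertices to the left of $X$, shearing by $-V$ leaves the compensators of the point processes unchanged, and so preserves their law. Hence
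\begin{equation}\label{eq:levy}
\bigl(V'(X)-V'(0)\bigr)_{X\ge0}\quad\text{has the law of}\quad\bigl(-W_0((0,X])\bigr)_{X\ge0}.
\end{equation}
This is a centred compound Poisson process with jumps of size $O(1/\nu)$. Its variance per unit length is $9q^{-2}\sum_ip_i\|k_i\|_2^2$, which has a positive limit. So it converges in law to a non-degenerate Brownian motion as $N\to\infty$.

To control many solutions at once we use a first moment bound over coarse-grained paths, in the spirit of~\cite{CDL}. Given $m\in\mathbb N$ and $\vartheta\in(0,1]$, consider all $0$-solutions $U$ with $(U(0),U'(0))$ in the \emph{cell} $[0,\vartheta m^2]\times[0,\vartheta m]$. Taking suprema over these solutions, put
\[
Y=\sup_U\bigl(U'(m)-U'(0)\bigr),\qquad Y^*=\sup_U\osc_{[0,m]}U'.
\]

\begin{lemma}\label{lem:coarse}
There is an absolute constant $C$ such that, for $\gamma>0$ and $j\in\mathbb N$,
\[
\E\sup_Ue^{\gamma(U'(jm)-U'(0))}\le\Bigl(C\vartheta^{-2}\,\E\bigl[(1+Y^*/m)^2e^{\gamma Y}\bigr]\Bigr)^j.
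\]
The same holds with $\osc_{[0,jm]}U'$ in place of $U'(jm)-U'(0)$ and $Y^*$ in place of $Y$.
\end{lemma}

\begin{proof}
Tile the plane of heights and slopes with translates of the cell. Each cell and each block $[im,(i+1)m]$ has its own pair $(Y,Y^*)$, and by shear invariance all these pairs have the same law. The solutions that enter a block in a given cell leave it in one of at most $C\vartheta^{-2}(1+Y^*/m)^2$ cells, and this list of cells is determined by the vertices over the block. Bound the supremum by the sum, over all sequences of cells allowed by these lists, of the product of the weights $e^{\gamma Y}$. Distinct blocks are independent, so we may take expectations one block at a time, starting with the last. The second statement is proved in the same way.
\end{proof}

When $m=\vartheta=1$, Lemma~\ref{lem:reg} and~\eqref{eq:apriori} show that $Y^*$ has an exponential tail, uniformly in $N$. For $\ell\in\mathbb N$, let $Q_\ell$ be the supremum of $\osc_{[0,\ell]}U'$ over $0$-solutions with $|U(0)|\le\ell^2$ and $|U'(0)|\le\ell$. These initial data are covered by $4\ell^3$ unit cells. So there is a constant $\gamma_0>0$ such that
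\begin{equation}\label{eq:expmoment}
\E e^{\gamma_0Q_\ell}\le C^\ell\qquad\text{for all }\ell\in\mathbb N.
\end{equation}

\subsection{The critical force}
Let $V_s$ be the $0$-solution with $V_s(0)=0$ and $V_s'(0)=s$. For $m\in\mathbb N$, define the \emph{gain}
\[
G_m=\max_{s\le0}V_s'(m).
\]
The maximum is attained, since $V_s'(m)\to-\infty$ as $s\to-\infty$. We call the solution given by the largest maximiser \emph{optimal}. By Lemma~\ref{lem:compare},
\begin{equation}\label{eq:super}
U'(m)\le G_m\quad\text{for every $0$-supersolution with $U(0)=0$ and $U'(0)\le0$.}
\end{equation}
We have $G_m\ge-Q_m$. Also, for each integer $i\ge0$, the maximum of $V_s'(m)$ over $s\in[-i-1,-i]$ is stochastically dominated by $Q_m-i$. Hence~\eqref{eq:expmoment} gives
\begin{equation}\label{eq:Gmoment}
\E e^{\gamma_0|G_m|}\le C^m.
\end{equation}

\begin{lemma}\label{lem:limit}
The limit $\Gamma_m=\lim_{N\to\infty}\E G_m$ exists, and depends only on $m$, $\bar p$ and $\alpha$.
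\end{lemma}

\begin{proof}
Take two sequences of parameters $(N,p)$ with the same $\bar p$, and mark objects belonging to the second with a tilde. It suffices to prove that $\liminf(\E\widetilde G_m-\E G_m)\ge0$.

Fix $\delta>0$ and $t\ge1$. Assume that $|G_m|\le e^t$, and that the event of Lemma~\ref{lem:reg} holds on each unit interval of $[0,m]$, with $H=0$ in the first model and $H=-\delta$ in the second. The probability of this tends to $1$ as $t\to\infty$, uniformly along our sequences. Below, $C_1$ denotes constants that may depend on $m$, $\delta$ and $t$. By~\eqref{eq:apriori}, the optimal solution $U$ in the first model has $\|U\|\le C_1$.

Fix a large integer $j$. Consider the integrals $\int_I\phi\,dW_l$, where $I\subseteq[0,m]$ is dyadic of length $2^{-j}$, the function $l\in\mathcal A(I)$ is bounded by $C_1+1$ on $I$, and $\phi$ is affine with values $0$ and $1$ at the ends of $I$, in either order. These finitely many variables converge jointly in law to a Gaussian vector, which is the same for both sequences. We may therefore couple the two models so that, with probability $1-o(1)$, corresponding integrals differ by at most $4^{-j}$. Assume that they do.

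Let $V$ agree with $U$ on $2^{-j}\Z\cap[0,m]$, and be a $(-\delta)$-solution of the second model between consecutive points of this set. By~\eqref{eq:apriori}, each piece of $V$ has $\Lambda\le C_1$. Let $X$ be an interior point of the set, and let $\phi$ be the piecewise linear function equal to $1$ at $X$ and $0$ at the other points. The integral of $\phi$ against a second derivative depends only on the values of the function at these points, so $\int\phi\,dV'=\int\phi\,dU'$. Hence the jump of $V'$ at $X$ equals
\[
\int\phi\,d\widetilde W_V-\int\phi\,dW_U-\delta2^{-j}.
\]
The functions $U$ and $V$ have the same approximations $l_I$ on intervals of length $2^{-j}$. By Lemma~\ref{lem:reg}(ii) and the coupling, the jump is at most $C_12^{-8j/7}+2\cdot4^{-j}-\delta2^{-j}$. This is negative if $j$ is large, and then $V$ is a $(-\delta)$-supersolution.

By Lemma~\ref{lem:reg}(i), the slopes of $U$ and $V$ differ by at most $C_12^{-j/3}\le\delta$. Now shear the second model by $-\delta X-\delta X^2/2$ and apply~\eqref{eq:super}. We find that a random variable with the law of $\widetilde G_m$ is at least $G_m-(m+2)\delta$. The gains are uniformly integrable by~\eqref{eq:Gmoment}. So the result follows on letting $N\to\infty$, then $t\to\infty$, and then $\delta\to0$.
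\end{proof}

The slope of a single solution has no drift. The next lemma shows that the freedom to lower the initial slope creates one.

\begin{lemma}\label{lem:positive}
We have $\Gamma_2>0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:levy}, we may fix $K\ge100$ such that, with probability at least $1/2$, both $|V_0'|$ and $|V_{-K}'+K|$ are at most $K/20$ throughout $[0,1]$. Condition on the vertices over $[0,1]$, and suppose that this happens. Consider the events
\begin{align*}
E_1&=\{|V_0'(X)-V_0'(1)|\le K/20\text{ for all }X\in[1,2]\},\\
E_2&=\{|V_{-K}'(X)-V_{-K}'(1)-2K(X-1)|\le K/20\text{ for all }X\in[1,2]\}.
\end{align*}
By~\eqref{eq:levy} and the convergence to Brownian motion, their conditional probabilities are bounded below by a positive constant.

Until the condition in $E_1$ is violated we have $V_0\ge-K/4$, and until the condition in $E_2$ is violated we have $V_{-K}\le-3K/4$. So $E_1$ is determined by the vertices above the line $y=-K/2$, and $E_2$ by those below it. The two events are therefore conditionally independent. When both occur, $V_{-K}'(2)-V_0'(2)\ge4K/5$. Since $G_2\ge V_0'(2)$ always, and $\E V_0'(2)=0$, it follows that $\E G_2$ is bounded away from $0$.
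\end{proof}

We next join optimal solutions together. This is a continuous version of the path optimisation of Dondl, Jesenko and Scheutzow~\cite{DJS}. Start with the optimal solution on $[0,m]$. On the next block, among all solutions that continue the curve with initial slope at most its current slope, take the optimal one in the same sense. Repeat this on subsequent blocks. We call the result a \emph{greedy curve}. Its corners at the ends of blocks are concave, so it is a supersolution. By independence and shear invariance, the increments of the final slopes of the pieces are independent, and a block of length $m$ contributes a copy of $G_m$.

By~\eqref{eq:super} we deduce that $\Gamma_{m+m'}\ge\Gamma_m+\Gamma_{m'}$. So Fekete's lemma allows the following definition.

\begin{definition}\label{def:kappa}
The \emph{critical force} is
\[
H_c=\lim_{m\to\infty}\frac{\Gamma_m}{m}=\sup_m\frac{\Gamma_m}{m},\qquad\text{and we set}\qquad\kappa(\bar p,\alpha)=\frac{(1-\bar p)H_c}{3\pi^{1/3}}.
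\]
\end{definition}

By Lemma~\ref{lem:positive} and~\eqref{eq:Gmoment}, we have $0<H_c<\infty$. We claim that, as $m\to\infty$ through powers of $2$,
\begin{equation}\label{eq:conc}
\limsup_{N\to\infty}\E|G_m/m-H_c|\to0.
\end{equation}
Indeed, given $\delta>0$, choose a power of two $m_0$ with $\Gamma_{m_0}/m_0>H_c-\delta$. The greedy curve shows that $G_{jm_0}$ is at least a sum of $j$ independent copies of $G_{m_0}$. So the negative part of $G_{jm_0}/(jm_0)-H_c$ has mean at most $\delta+O(j^{-1/2})$ for large $N$. The same bound holds in the limit for the positive part, because $\Gamma_{jm_0}\le jm_0H_c$. This proves~\eqref{eq:conc}.

\subsection{Sharpness of the critical force}
The estimate~\eqref{eq:conc} concerns solutions starting from one point. We need a bound for all solutions at once, and it must hold w.o.p. Set $M=\lceil\log^3N\rceil$.

\begin{lemma}\label{lem:upper}
Fix $\delta>0$. Then w.o.p.\ every $0$-solution with $|U(0)|,|U'(0)|\le N$ satisfies
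\[
U'(X)-U'(0)\le(H_c+2\delta)X+O(\log^2N)\qquad\text{for all }0\le X\le M^2.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:expmoment}, there is a constant $K$ with $\Prb(Q_\ell>K\ell)\le e^{-\ell}$ for all $\ell$. Fix $i\in\mathbb N$ with $(K+3)2^{-i}\le\delta/2$. Let $m$ be a large power of $2$, put $\ell=2^{-i}m$ and $\vartheta=4^{-i}$, and define $Y$ and $Y^*$ as in Lemma~\ref{lem:coarse}.

Let $V$ be the $0$-solution with $V(0)=0$ and $V'(0)=(K+3)\ell$. By~\eqref{eq:levy}, with probability $1-O(1/\ell)$ we have both $V(\ell)>(K+2)\ell^2$ and $Q_\ell\le K\ell$. In that case every solution $U$ starting in the cell satisfies $U(0)\ge V(0)$ and $U(\ell)\le(K+2)\ell^2<V(\ell)$. Follow $V$ up to the last point of $[0,\ell]$ at which it meets $U$, and follow $U$ from there on. At this point $U'\le V'$, so the resulting curve is a supersolution. It starts at the origin with slope at most $(K+3)\ell$.

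Apply~\eqref{eq:super} after shearing by $-(K+3)\ell X$. This gives $U'(m)\le(K+3)\ell+G$, where $G$ has the law of $G_m$ and does not depend on $U$. As $U'(0)\ge0$, we obtain $Y\le G+\delta m/2$. So~\eqref{eq:conc} yields
\[
\limsup_{N\to\infty}\Prb\bigl(Y>(H_c+\delta)m\bigr)\to0\qquad(m\to\infty).
\]

We have $Y\le Y^*\le Q_m$. By~\eqref{eq:expmoment} and Jensen's inequality, $\E e^{\gamma Q_m/m}\le C^{\gamma/\gamma_0}$ whenever $m\ge\gamma/\gamma_0$. Using the Cauchy--Schwarz inequality on the event $Y>(H_c+\delta)m$, we find that for each $\gamma>0$,
\[
\limsup_{m\to\infty}\limsup_{N\to\infty}\E\bigl[(1+Y^*/m)^2e^{\gamma(Y/m-H_c-2\delta)}\bigr]\le Ce^{-\gamma\delta},
\]
where $C$ does not depend on $\gamma$. Choose a large constant $\gamma$, and then a large constant $m$. Lemma~\ref{lem:coarse} now gives, for all large $N$ and all $j$,
\[
\E\sup_U\exp\Bigl(\frac\gamma m\bigl(U'(jm)-U'(0)-(H_c+2\delta)jm\bigr)\Bigr)\le2^{-j}.
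\]
Markov's inequality and a union bound over $j$ and over polynomially many initial cells prove the lemma when $X$ is a multiple of $m$. Between multiples of $m$ the slope varies by $O(\log^2N)$, by Lemma~\ref{lem:reg} and~\eqref{eq:apriori} with $t=\log^2N$.
\end{proof}

The parabola in the following proposition will later stand for an arc of a circle.

\begin{proposition}\label{prop:curves}
Fix $H,c\in\R$, and let $P(X)=-cX^2/2$.
\begin{enumerate}[(i)]
\item If $H<H_c+c$, then there is a constant $b>0$ such that w.o.p.\ some $H$-solution $U$ on $[-M,M]$ satisfies $\|U\|=\tO(1)$, $U(0)\le-bM^2$ and $(U-P)(\pm M)\ge bM^2$.
\item If $H>H_c+c$, then there are constants $b>0$ and $K\in\mathbb N$ such that w.o.p.\ there is a continuous family $(U_s)_{0\le s\le s_1}$ of $H$-solutions on $[-M,KM]$ with the following properties. For all $s$ we have $\|U_s\|=\tO(1)$, and $U_s-P\le-bM^2$ at both ends. Moreover $U_0-P\le-bM^2$ everywhere, and $U_{s_1}(0)\ge bM^2$.
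\end{enumerate}
\end{proposition}

\begin{proof}
After a shear we may assume that $c=0$. We use Lemma~\ref{lem:reg} and~\eqref{eq:apriori} with $t=\log^2N$. These give the bounds on the norms in both parts.

(i) Fix $m$ with $8b:=\Gamma_m/m-H>0$. Form the greedy curve of $H$-solutions with blocks of length $m$, starting at $X=-M$ with height $2bM^2$ and current slope $-8bM$. Its slope increments are independent copies of $G_m-Hm$. By~\eqref{eq:Gmoment} and Bernstein's inequality for independent sums, w.o.p.\ the slope at the end $X$ of each block meeting $[-M,M]$ is $8bX+o(M)$. By induction each piece starts at a height of order $O(M^2)$, so~\eqref{eq:apriori} shows that its slope varies by $O(\log^2N)=o(M)$. The curve therefore equals $4bX^2-2bM^2+o(M^2)$ on $[-M,M]$. Now apply Lemma~\ref{lem:compare}.

(ii) Put $\delta=(H-H_c)/3$, $b=H/8$, $K=\lceil2H/\delta\rceil$ and $s_1=HM$. Let $U_s$ be the $H$-solution with $U_s(-M)=-2bM^2$ and $U_s'(-M)=s$. By Lemma~\ref{lem:upper}, translated and sheared, w.o.p.
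\[
U_s(X)\le-2bM^2+s(X+M)-\delta(X+M)^2/2+o(M^2)
\]
for all $s\in[0,s_1]$ and $X\in[-M,KM]$. This gives the required upper bounds. By~\eqref{eq:levy} and Lemma~\ref{lem:bernstein}, w.o.p.\ $U_{s_1}'(X)=-HX+o(M)$ on $[-M,0]$. Hence $U_{s_1}(0)=2bM^2+o(M^2)$.
\end{proof}

\section{From the equation to the graph}\label{sec:correct}

We return to the coordinates $(x,y)$. Along the graph of a solution $u$ of~\eqref{eq:unscaled}, the force $F(\cdot,S_u)$ still fluctuates by about $L^{-3/2}$, whereas we need to know it to within $o(L^{-2})$. In this section we remove the fluctuations by a small vertical correction of $u$. Set $w=L^{-5/4}$, and write
\[
f\approx g\qquad\text{if}\qquad f-g=\tO(L^{-17/8})
\]
uniformly in the variables involved. Note that $L^{-17/8}=\sqrt{w/\lambda}$.

Fix $H$ and a constant $C_1$. Call an $H$-solution $U$ \emph{tame} if its domain $[a,b]\subseteq[-M^2,M^2]$ has integer endpoints and $\|U\|\le\log^{C_1}N$. As before $u(x)=U(x/L)$, and we put $I_U=[La+10,Lb-10]$.

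\begin{proposition}\label{prop:correct}
Suppose that $\Delta=O(L)$. Then w.o.p.\ one can assign to every tame $U$ a measurable function $g_U=u+\tO(L^{-3/2})$ on $[La+1,Lb-1]$, so that the following hold for all $z=(x,y)$ with $x\in I_U$.
\begin{enumerate}[(i)]
\item If $|y-g_U(x)|\le w$, then
\[
F(z,S_{g_U})\approx\frac\Delta\lambda-\frac{qH}{3L^2}-2q\bigl(y-g_U(x)\bigr).
\]
\item If $g_U(x)+w\le y\le L$, then $F(z,S_{g_U})\le-L^{-2}$.
\item If $V$ is tame with the same domain as $U$, and $\|U-V\|\le L^{-2}$, then $g_U\approx g_V$.
\end{enumerate}
\end{proposition}

\subsection{Two discrepancy estimates}

\begin{lemma}\label{lem:simple}
W.o.p.\ we have $\mu_i(D)=\tO(L^{-3/2}|D|^{1/2}+L^{-3})$ for every set $D$ obtained by intersecting $[-\lambda,\lambda]^2$ with a Boolean combination of at most ten unit discs and half-planes.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bernstein} with $t=\log^2N$ proves this for the polynomially many sets whose parameters lie on a grid of mesh $\lambda^{-10}$. It also shows that, within the square, the $\lambda^{-8}$-neighbourhood of each circle or line with such parameters contains $\tO(1)$ vertices. A general $D$ differs from a grid set only inside ten of these neighbourhoods.
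\end{proof}

For measurable functions $f,g$ and an interval $I$, put
\[
\mu_i[f,g;I]=\int_{I\times\R}(\one_{S_g}-\one_{S_f})\,d\mu_i.
\]
If $g_-\le g\le g_+$, then monotonicity of the number of vertices gives
\begin{equation}\label{eq:sandwich}
\mu_i[f,g_-;I]-\int_I(g_+-g_-)\le\mu_i[f,g;I]\le\mu_i[f,g_+;I]+\int_I(g_+-g_-).
\end{equation}
Call a function $\phi$ \emph{small} if both $\sup|\phi|$ and its Lipschitz constant are at most $w$. The next lemma is a crude form of the chaining bound that underlies the matching theorem of Leighton and Shor~\cite{LS}.

\begin{lemma}\label{lem:lip}
Let $f$ be a deterministic bounded measurable function on a unit interval $I_0$. Then w.o.p.\ $\mu_i[f,f+\phi;I]\approx0$ for all small $\phi$ and all intervals $I\subseteq I_0$. The bounds are uniform in $f$, and the event depends only on the vertices within vertical distance $w$ of the graph of $f$.
\end{lemma}

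\begin{proof}
By shear invariance we may take $f=0$. A \emph{step function of level $j$} is constant on each of $2^j$ equal subintervals of $I_0$, with values in $w2^{-j}\Z\cap[-3w,3w]$. Choose $j_0$ with $L^{7/8}\le2^{j_0}<2L^{7/8}$. For $j\le j_0$ there are $\exp(\tO(2^j))$ step functions of level $j$. By Lemma~\ref{lem:bernstein}, w.o.p.\ any two of them, $g$ and $g'$, with $|g-g'|\le6w2^{-j}$ satisfy
\[
\mu_i[g,g';I]=\tO\bigl(\sqrt{w/\lambda}+2^j/\lambda\bigr)=\tO(L^{-17/8})\qquad\text{for all }I\subseteq I_0.
\]
A small $\phi$ is within $2w2^{-j}$ of a step function $\phi_j$ of level $j$ with $|\phi_j|\le w$. Summing along the chain $0,\phi_0,\dots,\phi_{j_0},\phi_{j_0}\pm2w2^{-j_0}$ gives $\mu_i[0,\phi_{j_0}\pm2w2^{-j_0};I]\approx0$. Since $w2^{-j_0}\le L^{-17/8}$, the lemma follows from~\eqref{eq:sandwich}.
\end{proof}

\subsection{The noise along a curve}
Let $\beta=\frac12\one_{[-1,1]}$. For $|\tau|\le1$, define $\zeta_u^\tau$ in the same way as $\zeta_u$, but replace the factor $2\sqrt{(1-y^2)_+}$ in $k_i$ by the indicator of $[-\sqrt{1-\tau^2},\sqrt{1-\tau^2})$. Then $\zeta_u=\int_{-1}^1\zeta_u^\tau\,d\tau$. We extend all these measures by zero outside the domain of $u$. Put
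\[
\eta_u(x)=\xi\bigl((x,u(x)),S_u\bigr),\qquad\bar\eta_u(x)=\int_{-1}^1(\beta*\zeta_u^\tau)(x+\tau)\,d\tau.
\]
Thus $\eta_u$ is the noise that a vertex on the curve actually feels. We shall show that its local average is close to $\bar\eta_u$.

A \emph{grid line} is an affine function $l$ with coefficients in $\lambda^{-3}\Z$ such that $|l(0)|\le L$ and $|l'|\le L^{-9/10}$. There are polynomially many grid lines. All statements in the rest of this section hold w.o.p., simultaneously for all grid lines, all tame solutions and all $|x|\le\lambda/2$.

Suppose that $z=(x,y)$ satisfies $|y-l(x)|\le2w$, and that $g$ is measurable with $|g-l|\le2w$ on $[x-1,x+1]$. Then
\begin{equation}\label{eq:xi}
\xi(z,S_g)\approx\eta_l(x)+\mu_1\bigl[l,g;[x-1,x+1]\bigr].
\end{equation}
Indeed, moving the centre of the disc from $(x,l(x))$ to $z$ changes the disc by an area $O(w)$, so $\xi(z,S_l)\approx\eta_l(x)$ by Lemma~\ref{lem:simple}. Next, $\xi(z,S_g)-\xi(z,S_l)$ is the integral of $\one_{S_g}-\one_{S_l}$ over $B(z)$ with respect to $\mu_1$. The part of $\{(x',y'):|x'-x|\le1,\ |y'-l(x')|\le2w\}$ lying outside $B(z)$ has area $O(wL^{-9/5})$. By Lemma~\ref{lem:simple}, the total variation of $\mu_1$ on it is $\tO(L^{-3})$. This proves~\eqref{eq:xi}.

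If $U$ is tame, then $u'=\tO(L^{-1})$. By Lemma~\ref{lem:reg}(i), on any interval of length at most $10$ the oscillation of $u'$ is $\tO(L^{-4/3})=o(w)$. So there is a grid line $l$ such that $u-l$ and its derivative are $o(w)$ on that interval. We call $l$ a \emph{local line} for $u$.

\begin{lemma}\label{lem:noise}
Let $U$ be tame, and let $l$ be a local line for $u$ on $I_0$. For all $\tau$, all intervals $I\subseteq I_0$ and all $x$ with $[x-1,x+1]\subseteq I_0$,
\[
\zeta_u^\tau(I)\approx\zeta_l^\tau(I)=\tO(L^{-3/2}),\qquad\eta_u(x)\approx\eta_l(x)=\tO(L^{-3/2}).
\]
If $[x-2,x+2]\subseteq I_0$, then also $(\beta*\eta_u)(x)\approx\bar\eta_u(x)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lip} to all grid lines, on all unit intervals with integer endpoints. Together with~\eqref{eq:xi} and Lemma~\ref{lem:simple}, this gives the statement about $\eta$.

The kernels defining $\zeta^\tau$ have bounded variation and are supported in $[-1,1]$. So $\zeta_l^\tau(I)$ is a mixture, of bounded total weight, of the $\mu_i$-measures of parallelograms of bounded area, and Lemma~\ref{lem:simple} applies. Similarly $\zeta_u^\tau(I)-\zeta_l^\tau(I)$ is a mixture of the quantities $\mu_i[l+y,u+y;I]$ with $|y|\le1$. Each of these is $\approx0$, since $l+y$ and $u+y$ differ from a common grid line by small functions.

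It remains to show that $\beta*\eta_l\approx\bar\eta_l$. Consider a point at abscissa $x_0$ and at height $d$ above $l$. It lies in the unit disc about $(x_0+\tau,l(x_0+\tau))$ precisely when $\tau$ lies between the numbers
\[
\frac{dl'\pm\sqrt{(1+l'^2-d^2)_+}}{1+l'^2}.
\]
For $|d|\le2$ these differ from $\pm\sqrt{(1-d^2)_+}$ by $O(|l'|)$. The weight of the point in $(\beta*\eta_l)(x)$ is its coefficient in $\xi$ multiplied by the integral of $\beta(x-x_0-\tau)$ over the former range of $\tau$. Its weight in $\bar\eta_l(x)$ is given by the same formula with the latter range, except in the strip of width $\lambda^{-2}$ where $\chi$ is not an indicator.

So $(\beta*\eta_l-\bar\eta_l)(x)=\sum_i\int f_i\,d\mu_i$, where the $f_i$ are deterministic, bounded, and satisfy $\|f_i\|_2=O(L^{-9/10})$. By Lemma~\ref{lem:bernstein} this is $\tO(L^{-12/5})$ for all $x\in\lambda^{-1}\Z$ in our range. By Lemma~\ref{lem:simple}, both $\beta*\eta_l$ and $\bar\eta_l$ are Lipschitz with constant $O(1)$, so the bound extends to all $x$.
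\end{proof}

The corrected curve will contain the term $\eta_u/(2q)$. This term is rough and depends on the vertices, so Lemma~\ref{lem:lip} does not apply to it directly. However, it depends only weakly on the vertices close to the curve.

\begin{lemma}\label{lem:rough}
Let $l$ be a grid line and $I=[x-1,x+1]$. Suppose that $g\approx l+\eta_l/(2q)+\phi$ on $I$, where $2\phi$ is small. Then $\mu_1[l,g;I]\approx0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of points within vertical distance $5w$ of $l$. Define $\hat\eta_l$ like $\eta_l$, but with $\mu_0$ and $\mu_1$ restricted to the complement of $\Sigma$. Let $f_l$ be the sum of $l$ and the truncation of $\hat\eta_l/(2q)$ to $[-w,w]$. By Lemma~\ref{lem:simple}, $\hat\eta_l\approx\eta_l=\tO(L^{-3/2})$, and so $f_l\approx l+\eta_l/(2q)$.

Condition on the vertices outside $\Sigma$. Then $f_l$ is deterministic, while the vertices in $\Sigma$ still form Poisson processes. Lemma~\ref{lem:bernstein} gives $\mu_1[l,f_l;I]\approx0$, and Lemma~\ref{lem:lip} gives $\mu_1[f_l,f_l+\tilde\phi;I]\approx0$ for all small $\tilde\phi$. Finally, $g$ lies between $f_l+\phi-\epsilon$ and $f_l+\phi+\epsilon$ for some $\epsilon=\tO(L^{-17/8})$. The functions $\phi\pm\epsilon$ are small, so~\eqref{eq:sandwich} completes the proof.
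\end{proof}

\subsection{Proof of Proposition~\ref{prop:correct}}
Define an operator $\cL$ and a function $\psi$ by
\[
\cL f=2(\beta*f-f),\qquad\psi(x)=\tfrac12(1-|x|)_+^2.
\]
Since $\psi''=2\beta-2\delta_0$, we have $\cL f=\psi*f''$. Also $\int\psi=1/3$.

We first invert $\cL$. The function
\[
\hat\sigma(\omega)=\frac{1}{2(1-\omega^{-1}\sin\omega)}-\frac3{\omega^2}
\]
extends smoothly to $\omega=0$. Both $\hat\sigma-1/2$ and its derivative are $O(1/|\omega|)$ at infinity, and hence square integrable. By Plancherel's theorem and the Cauchy--Schwarz inequality, $\hat\sigma-1/2$ is the Fourier transform of an integrable function. So $\hat\sigma$ is the Fourier transform of a finite signed measure $\sigma$. Comparing Fourier transforms, we see that
\begin{equation}\label{eq:invert}
\cL(3\Phi-\sigma*\Phi'')=\Phi''\qquad\text{for every compactly supported }\Phi\in C^2(\R).
\end{equation}

For $|\tau|\le1$, let $\varphi_\tau(x)=3\psi(x)-\frac12(\beta(x+\tau)+\beta(x-\tau))$. This function is even, has integral zero and is supported in $[-2,2]$. So $\varphi_\tau=\Phi_\tau''$ for a function $\Phi_\tau$ supported in $[-2,2]$. Both $\varphi_\tau$ and $\Phi_\tau$ have total variation $O(1)$. Given a tame $U$, set
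\[
\Phi=\int_{-1}^1\Phi_\tau*\zeta_u^\tau\,d\tau.
\]
Since $\zeta_u^\tau=\zeta_u^{-\tau}$, we have $\Phi''=3\psi*\zeta_u-\bar\eta_u$, which is continuous. We define
\[
v=q^{-1}\bigl(\tfrac12\eta_u+3\Phi-\sigma*\Phi''\bigr),\qquad g=g_U=u+v.
\]
Integration by parts bounds $|\Phi|$ and $|\Phi''|$ by $C\sup|\zeta_u^\tau(I)|$, where the supremum is over all $\tau$ and all intervals of length at most $1$. So $v=\tO(L^{-3/2})$ by Lemma~\ref{lem:noise}. The function $v$ depends linearly on $\eta_u$ and the measures $\zeta_u^\tau$. Two solutions as in part (iii) have common local lines, so the same bound applied to their difference proves (iii).

Now let $x\in I_U$, and let $l$ be a local line for $u$ on $[x-5,x+5]$. By~\eqref{eq:invert} and Lemma~\ref{lem:noise}, on $[x-1,x+1]$ we have
\begin{equation}\label{eq:cancel}
q\cL v=\beta*\eta_u-\eta_u+3\psi*\zeta_u-\bar\eta_u\approx3\psi*\zeta_u-\eta_l.
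\end{equation}
Since $\cL v=2(\beta*v-v)$, this can be rearranged as
\[
g\approx l+\frac{\eta_l}{2q}+\phi,\qquad\text{where}\quad\phi=(u-l)+\beta*v-\frac3{2q}\psi*\zeta_u.
\]
The last two terms of $\phi$ have supremum and Lipschitz constant $\tO(L^{-3/2})$. For the last term this holds because $\psi$ and $\psi'$ have bounded variation. So $2\phi$ is small. If $|y-g(x)|\le w$, then Lemma~\ref{lem:rough} and~\eqref{eq:xi} give
\begin{equation}\label{eq:xifinal}
\xi(z,S_g)\approx\eta_l(x).
\end{equation}

For such $z$, let $d=\sup_{|s|\le1}|g(x+s)-y|=O(L^{-9/10})$. The quantity $|B(z)\cap S_g|-\pi/2$ is the integral over $s\in[-1,1]$ of $g(x+s)-y$, truncated at $\pm\sqrt{1-s^2}$. The truncation matters only on a set of length $O(d^2)$. Hence
\begin{equation}\label{eq:area}
|B(z)\cap S_g|-\pi/2=\cL g(x)-2(y-g(x))+O(d^3).
\end{equation}
Substituting~\eqref{eq:cancel}, \eqref{eq:xifinal} and~\eqref{eq:area} into~\eqref{eq:force}, we find that
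\[
F(z,S_g)\approx\frac\Delta\lambda+3\psi*\Bigl(\frac q3u''+\zeta_u\Bigr)(x)-2q(y-g(x)).
\]
By~\eqref{eq:unscaled} the middle term equals $-qH/(3L^2)$. This proves (i).

Finally, suppose that $g(x)+w\le y\le L$. Since $g-l=o(w)$ on $[x-1,x+1]$, the set $B(z)\cap S_g$ lies in a half-plane at distance at least $w/2$ from $z$. By the monotonicity of $F$ and Lemma~\ref{lem:simple},
\[
F(z,S_g)\le\Delta/\lambda-qw/2+\tO(L^{-3/2})\le-L^{-2}.
\]
This proves (ii). \qed

\section{Bootstrap percolation in the plane and on the torus}\label{sec:main}

Until we reach the proofs of the main theorems, we assume that $\Delta=qHL/3$ for a fixed $H$. We shall apply Propositions~\ref{prop:curves} and~\ref{prop:correct} in polynomially many rotated and translated coordinate systems. This is legitimate because the Poisson processes are invariant under isometries.

\subsection{Stopping an outbreak}

\begin{proposition}\label{prop:stop}
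Fix $c\ne0$ with $H<H_c+c$, and let $R=L^2/|c|$. Then the following hold w.o.p.
\begin{enumerate}[(i)]
\item If $c<0$, then no susceptible vertex of $B_R$ is ever infected, even if all vertices outside $B_{2R}$ are infected.
\item If $c>0$, and we infect $B_R$ and allow only vertices of $B_{2R}$ to change state, then there are no new infections outside $B_{R+L}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega=B_R$ if $c<0$, and $\Omega=\R^2\setminus B_R$ if $c>0$. We shall enlarge $\Omega$ slightly to a set that the infection cannot enter. Fix $H'$ with $H<H'<H_c+c$. Choose $O(R)$ points $o$ on $\partial\Omega$ so that every point of $\partial\Omega$ is within distance $1$ of one of them.

For each $o$, take coordinates with origin $o$ and with the $y$-axis pointing normally into $\Omega$. In the window $|x|\le ML$, $|y|\le2L$, the set $\Omega$ is the region above a curve $y=P(x/L)+o(1)$, where $P(X)=-cX^2/2$. Let $U$ be the $H'$-solution given by Proposition~\ref{prop:curves}(i), and let $g=g_U$. Define the \emph{cap}
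\[
\Omega_o=\{(x,y):|x|\le ML-10,\ g(x)\le y\le L\}.
\]
The slopes of $u$ and of $P(x/L)$ are $o(1)$. So the cap contains the disc of radius $3$ about $o$, and every point of the cap with $|x|\ge ML-20$ lies in $\Omega$. By Proposition~\ref{prop:correct}(i) and (ii), and since $H'>H$, every $z\in\Omega_o$ satisfies $F(z,S_g)<-1/\lambda$.

Let $\Omega'$ be the union of $\Omega$ and all the caps, and let $S$ be its complement. All points of $\Omega'$ are within distance $\tO(1)$ of $\Omega$. We claim that $F(z,S)<-1/\lambda$ for every $z\in\Omega'\cap B_{2R}$. If $z\in\Omega$, then $B(z)\subseteq\Omega'$, and so $F(z,S)=-q\pi/2+o(1)$ by Lemma~\ref{lem:simple}. Otherwise $z\in\Omega_o\setminus\Omega$ for some $o$. In the corresponding coordinates $|x|<ML-20$ and $y=\tO(1)$, so $B(z)\cap S\subseteq S_g$. The claim then follows from the monotonicity of $F$.

By Lemma~\ref{lem:force}, no susceptible vertex of $\Omega'\cap B_{2R}$ can be among the first susceptible vertices of $\Omega'$ to become infected. Both parts follow.
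\end{proof}

\subsection{Growing an outbreak}

\begin{proposition}\label{prop:grow}
Fix $c>0$ with $H>H_c+c$, and let $R=L^2/c$. Then w.o.p.\ infecting $B_R$ leads to the infection of $B_{10R}$, even if only vertices of $B_{11R}$ are allowed to change state.
\end{proposition}

\begin{proof}
Let $R\le R'\le10R$ and $o\in\partial B_{R'}$. We show that w.o.p., if $B_{R'}$ is eventually infected, then so is the disc of radius $3$ about $o$. Applying this to $O(R)$ points on each of the circles of radius $R,R+1,R+2,\dots$ then proves the proposition.

Take coordinates with origin $o$ and with the $y$-axis pointing normally out of $B_{R'}$. Fix $H'$ with $H_c+c<H'<H$. Let $(U_s)$ be the family of $H'$-solutions from Proposition~\ref{prop:curves}(ii). Write $g_s=g_{U_s}$ and $I=I_{U_s}$, and set
\[
D_s=\{(x,y):x\in I,\ -L\le y<g_s(x)\}.
\]
These sets lie in $B_{11R}$. Since $R'\ge R$, the disc $B_{R'}$ contains all points with $x\in I$ and $-L\le y\le P(x/L)-1$. In particular $D_0\subseteq B_{R'}$.

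Suppose that $B_{R'}$ and $D_s$ are eventually infected. Put $\delta=(H-H')/12$, and consider a susceptible vertex $z=(x,y)$ with $x\in I$ and $g_s(x)\le y<g_s(x)+\delta L^{-2}$. If $x$ is within distance $1$ of an end of $I$, then $z\in B_{R'}$. Otherwise $B(z)\cap S_{g_s}\subseteq D_s$, and Proposition~\ref{prop:correct}(i) gives
\[
F(z,S_{g_s})\ge\frac{q(H-H')}{3L^2}-\frac{2q\delta}{L^2}-\tO(L^{-17/8})>0.
\]
In both cases $z$ is eventually infected.

By Proposition~\ref{prop:correct}(iii), it follows that $D_{s'}$ is eventually infected whenever $\|U_{s'}-U_s\|\le L^{-2}$. The map $s\mapsto U_s$ is uniformly continuous, so after finitely many such steps we reach $D_{s_1}$. This set contains the disc of radius $3$ about $o$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:plane} and~\ref{thm:torus}}
As in~\cite{FRS}, we pass from protected or growing discs to global statements by means of a tiling. Given $R$ of order $L^2$, divide the plane into square tiles of side $R$. The rescaled torus has side $\sqrt{n/\lambda}$, which is much larger than $R$ because $N=o(n^{3/7})$. There we use tiles of side between $R/2$ and $R$.

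We call a tile \emph{good} if two conditions hold, with the origin moved to its centre. First, the conclusion of Proposition~\ref{prop:stop}(i) or of Proposition~\ref{prop:grow} holds, according to the case we are treating. Second, every square of side $1/4$ inside $B_R$ contains a susceptible vertex. A tile is good w.o.p., by Lemma~\ref{lem:simple} and the relevant proposition. This event depends only on the vertices within distance $12R$ of its centre. So it has the same probability on the torus as in the plane, and Lemma~\ref{lem:peierls} applies. By the second condition, the susceptible vertices in an infinite good cluster percolate.

The set $A_\infty$ is increasing in $\Delta$, and
\begin{equation}\label{eq:convert}
qHL/3=(\kappa H/H_c+o(1))N^{1/3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(i) and Theorem~\ref{thm:torus}(i)]
By monotonicity and~\eqref{eq:convert}, we may assume that $\Delta=qHL/3$ with $H<H_c$ fixed. Choose $c<0$ with $H<H_c+c$, and define good tiles using Proposition~\ref{prop:stop}(i). Add any set $Z$ to $A_0$. A good tile contains no newly infected vertex unless its centre is within distance $2R$ of $Z$.

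In the plane, for finite $Z$, declare the finitely many tiles with such centres to be bad as well. All bad clusters remain finite, and an infinite good cluster survives. This proves Theorem~\ref{thm:plane}(i).

On the torus, the Cauchy--Schwarz inequality shows that the expected number of vertices in bad tiles is $o(n)$. Theorem~\ref{thm:torus}(i) follows by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(ii)]
We may assume that $\Delta=qHL/3$ with $H>H_c$ fixed. Choose $c>0$ with $H>H_c+c$, and define good tiles using Proposition~\ref{prop:grow}. If the disc of radius $R$ about the centre of a good tile is infected, then the corresponding discs for the neighbouring tiles become infected. So the infection spreads to the whole good cluster of that tile.

Let $E$ be the event that, after $B_R$ is artificially infected, the eventually infected vertices of $\cP_1\setminus B_R$ percolate and the uninfected vertices do not. By Lemma~\ref{lem:peierls}(i), $E$ has positive probability. It does not depend on which vertices of $B_R$ belong to $A_0$. So if $p>0$, then with positive probability $E$ occurs and all vertices of $B_R$ belong to $A_0$. If $\alpha=1$, then the rule involves only the number of uninfected neighbours. In that case $E$ is independent of the vertices in $B_R$, and with positive probability $E$ occurs and $B_R$ contains no vertex.

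In either case the conclusion of the theorem holds with positive probability. It is a translation-invariant event, so by ergodicity it holds almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}(ii) and (iii)]
Let $H_t=tH_c/\kappa$, $R=\rho N^{2/3}$ and $c=L^2/R$. By Definition~\ref{def:kappa},
\[
\frac{L^2}{H_t-H_c}=\frac{(1-\bar p)N^{2/3}}{3\pi(t-\kappa)}=\rho_cN^{2/3}.
\]

In (ii) we therefore have $H_t>H_c+c$. We may assume that $\Delta=qHL/3$ with $H_c+c<H<H_t$. Centre a tile at the centre of the prescribed disc. As above, its whole good cluster becomes infected. By Lemma~\ref{lem:peierls}(ii), each tile lies in this cluster with probability $1-o(1)$. By the Cauchy--Schwarz and Markov inequalities, w.h.p.\ only $o(n)$ vertices lie outside it.

In (iii) we may assume that $\Delta=qHL/3$ with $H_t<H<H_c+c$. For a typical vertex $z$, the number of its neighbours in $A_0$, minus $T+\alpha\deg(z)$, has mean $\Delta-qN/2$. By a Chernoff bound it is non-negative with probability at most $e^{-c'N}$, where $c'=c'(\bar p)>0$. So if $C_0$ is large, then w.h.p.\ no vertex can be infected by $A_0$ alone.

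Assume this, together with the conclusion of Proposition~\ref{prop:stop}(ii). Until there is a new infection outside $B_{2R}$, all new infections lie in $B_{R+L}$. The first new infection outside $B_{2R}$ would thus be caused by $A_0$ alone, so it never happens. Since $L=o(N^{2/3})$, this proves (iii).
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
In the first case, Theorem~\ref{thm:plane}(ii) applies to every positive sequence $p\to0$. If $p_c(N,T)$ were positive along a sequence $N\to\infty$, then the choice $p=\min(p_c(N,T)/2,1/N)$ would give a contradiction.

Consider the second case. If $pN>N_c$, then $A_0$ itself percolates. Suppose instead that $pN$ is a constant less than $N_c$. Then $\Delta\le(\kappa-\varepsilon/2)N^{1/3}$ for large $N$, so the proof of Theorem~\ref{thm:plane}(i) applies. The set $A_0$ induces a subcritical Gilbert graph, whose component sizes have exponential tails~\cite[Chapter~10]{Pen}. So we may also require of a good tile that no path in $A_0$ starting in the tile reaches distance $R/4$ from its starting point. Tiles are still good w.o.p.

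Since bad clusters are finite, an infinite path in $A_\infty$ would visit a good tile. Within distance $R$ of the centre of that tile, $A_\infty$ coincides with $A_0$. This contradicts the new requirement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:majority}]
For the majority rule, $\Delta=pN/2$ and $A_\infty$ is increasing in $p$. Apply Theorem~\ref{thm:plane} with $p=2(\kappa\pm\varepsilon)N^{-2/3}$, where $\kappa=\kappa(0,\frac12)$.

For the $k$-core, $\Delta=k-1-N/2$, and the $k$-core grows as vertices are added. By Theorem~\ref{thm:plane}, the critical mean degree satisfies $k=N/2+(\kappa(0,1)+o(1))N^{1/3}$. Solving for $N$ gives the result.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We finish with a comment on the constant and some open problems.
\begin{itemize}
\item The proof of Lemma~\ref{lem:limit} uses only the fact that the two models have the same limiting covariances. So $H_c$ depends on the model only through the limit of the function $d\mapsto9q^{-2}\sum_ip_i\int k_i(y)k_i(y+d)\,dy$. For example, $\kappa(0,0)=\kappa(0,1)$: the constants in Corollary~\ref{cor:constant} and in the $k$-core threshold are the same. We have no closed form for $\kappa$.

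\item We have not determined the behaviour when $\Delta=(\kappa+o(1))N^{1/3}$. In particular, for fixed large $N$, we do not know whether the newly infected vertices start to percolate at exactly the point where the uninfected vertices stop doing so.

\item On the torus, our results decide when a large outbreak spreads. They do not address the separate question of when one arises spontaneously, which is the subject of the conjectures on local outbreaks in~\cite{FRS}. The hypothesis $N\ge C_0\log n$ in Theorem~\ref{thm:torus}(iii) is used only to rule out such outbreaks far from the given disc, and we expect that it can be weakened.

\item Section~\ref{sec:ode} relies on the boundary of an outbreak being a curve, both in solving initial value problems and in the crossing argument of Lemma~\ref{lem:upper}. Higher dimensions would require a different approach.
\end{itemize}

\end{document}
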